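# A short proof of the Nguyen–Remenik identity for non-intersecting Brownian bridges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Remenik proved that four times the squared maximal height of $N$ non-intersecting Brownian bridges has the law of the largest eigenvalue of a real Wishart matrix. We give a short elementary proof. The Karlin–McGregor formula expresses the distribution function of the height through a Wronskian of hyperbolic sines. One differentiation and one cofactor expansion show that this Wronskian is an integral over a simplex. When the starting points merge, the integrand becomes the Wishart eigenvalue density.

## 1. Introduction

### The theorem

Fix $N\ge1$ and let $\mathcal C=\{u\in\mathbb R^N:u_1<\dots<u_N\}$. For $u,v\in\mathcal C$, let $B^{u,v}$ consist of $N$ independent standard Brownian bridges on $[0,1]$, from $u_i$ to $v_i$, conditioned on the event that no two meet. The system $B=(B_1,\dots,B_N)$ of *non-intersecting Brownian bridges from $0$ to $0$* is the limit in law of $B^{u,v}$ in $C([0,1],\mathbb R^N)$ as $u,v\to0$. Section 3 recalls why this standard limit exists and agrees with conditioning in the sense of Doob. Put
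$$\mathcal M_N=\max_{0\le t\le1}B_N(t).$$

Let $X$ be an $(N+1)\times N$ matrix of independent standard real Gaussians. Let $F_N$ be the distribution function of the largest eigenvalue of $X^{\mathsf T}X$, a matrix from the Laguerre Orthogonal Ensemble (LOE).

**Theorem** (Nguyen–Remenik [NR, Theorem 1.2]). *For all $N\ge1$ and $r\ge0$,*
$$\mathbb P(\mathcal M_N\le r)=F_N(4r^2).$$

The proof is in Section 2. The equivalent statement for Dyson Brownian motion below a hyperbolic cosine barrier [NR, Theorem 1.3] is deduced in Section 3.

### Previous proofs

I know of two proofs.

1. **Nguyen and Remenik** [NR] start from a path-integral Fredholm determinant for Dyson Brownian motion and take a trace-norm limit. They write $F_N^2$ as a second determinant, using a superposition theorem of Forrester and Rains. They then match the two through identities for Hermite and Laguerre functions and a resolvent computation.

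2. **FitzGerald and Warren** [FW, end of §2] observe that the theorem follows from their work on reflected Brownian motions. This route uses the process-level identity between the top eigenvalue of Hermitian Brownian motion and Brownian last passage percolation, followed by a time reversal. Their main result then identifies the invariant measure of a reflected system with point-to-line last passage times. The LOE is reached through the symmetrized RSK results of Baik and Rains [BR].

The recent paper of Rahman [R] gives new Fredholm determinant formulas for these laws. It uses the theorem as an input to obtain its LOE formula.

### What is new

The contribution here is the proof. It passes directly from the Karlin–McGregor formula to the joint eigenvalue density, using only calculus and $N\times N$ determinants. It needs no Fredholm determinants, orthogonal polynomials, Pfaffians, last passage percolation or symmetric functions. It treats even and odd $N$ together, and no normalizing integral has to be evaluated.

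Two of its ingredients have antecedents.

* Applying Karlin–McGregor type formulas to the maximal height is standard; see [SMCR, F]. The ratio of determinants in (6) below appears in [R, §1.3], where it is credited to O'Connell.
* Identity (3) is a continuous analogue of Macdonald's bounded Littlewood identity [Ma, I.5, Example 16]. Bressoud [Br] proved that identity by induction, and Bisi and Zygouras [BZ] discuss its role in last passage percolation. Up to scaling and normalization, the integrand in (3) is the symmetric RSK density recalled in [FW, §2].

To my knowledge, what is new is the few-line Wronskian proof of (3) and the resulting direct proof of the theorem. None of the results in the two items above is assumed.

## 2. The proof

Write $\Delta(x)=\prod_{i<j}(x_j-x_i)=\det[x_i^{j-1}]$, and let $p(x,y)=(2\pi)^{-1/2}e^{-(x-y)^2/2}$.

### 2.1. Three classical facts

**The Wishart density** [Mu, §3.2]. The eigenvalues $\lambda_1>\dots>\lambda_N>0$ of $X^{\mathsf T}X$ have density proportional to $\prod_{i<j}(\lambda_i-\lambda_j)\,e^{-\sum_j\lambda_j/2}$. So, for some constant $Z_N$,
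$$F_N(L)=\frac1{Z_N}\int_{L>\lambda_1>\dots>\lambda_N>0}\ \prod_{i<j}(\lambda_i-\lambda_j)\,e^{-\sum_j\lambda_j/2}\,d\lambda. \tag{1}$$

**The Karlin–McGregor formula** [KM, G]. Let $I$ be $\mathbb R$ or $(0,\infty)$, and let $x,y\in\mathcal C\cap I^N$. Independent Brownian bridges on $[0,1]$ from $x_i$ to $y_i$ stay in $I$ and do not meet with probability
$$\frac{\det[p_I(x_i,y_j)]}{\prod_i p(x_i,y_i)}.$$
Here $p_I$ is the time-one transition density of Brownian motion killed on leaving $I$. Thus $p_{\mathbb R}=p$, and $p_{(0,\infty)}(x,y)=p(x,y)-p(x,-y)$ by the reflection principle.

**Merging points in a determinant.** Let $g_1,\dots,g_N$ be smooth real functions, and let $y\to(r,\dots,r)$ within $\mathcal C$. Then
$$\frac{\det[g_i(y_j)]}{\Delta(y)}\longrightarrow\kappa_N\det\big[g_i^{(j-1)}(r)\big],\qquad \kappa_N=\prod_{j=0}^{N-1}\frac1{j!}. \tag{2}$$
Indeed, column operations turn the left side into the determinant of the divided differences $g_i[y_1,\dots,y_j]$. Each of these equals $g_i^{(j-1)}(\xi_{ij})/(j-1)!$ for some $\xi_{ij}\in[y_1,y_N]$. This also shows that the convergence is uniform over families of functions whose derivatives of order at most $N$ are uniformly bounded near $r$.

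### 2.2. A Wronskian identity

For $x\in\mathbb R^N$ put
$$f_i(r)=e^{x_ir}-e^{-x_ir},\qquad W_x(r)=\det\big[f_i^{(j-1)}(r)\big]_{i,j=1}^N,\qquad s=x_1+\dots+x_N.$$

**Lemma.** *For $r\ge0$,*
$$e^{-sr}\,W_x(r)=\prod_{i\le j}(x_i+x_j)\int_{r>z_1>\dots>z_N>0}\det\big[e^{-2x_iz_j}\big]\,dz. \tag{3}$$

*Proof.* For $N=1$ both sides equal $1-e^{-2x_1r}$. Let $N\ge2$. Write $x\setminus k$ for $x$ with its $k$th coordinate deleted, and put $\pi_k=\prod_{j=1}^N(x_k+x_j)$.

Both sides of (3) vanish at $r=0$, the left side because every $f_i(0)=0$. By induction on $N$, it is enough to show that both sides satisfy the recursion
$$U_x'(r)=\sum_{k=1}^N(-1)^{k+1}\,\pi_k\,e^{-2x_kr}\,U_{x\setminus k}(r). \tag{4}$$

*Right side.* Differentiating in $r$ sets $z_1=r$. Expand the determinant along its first column. Since $\pi_k$ is the product of those factors of $\prod_{i\le j}(x_i+x_j)$ that involve the index $k$, we get (4).

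*Left side.* Let $f$ be the column vector with entries $f_i$, let $\partial=d/dr$, and set
$$q(\zeta)=\prod_{j=1}^N(\zeta-x_j)=\zeta^N-s\,\zeta^{N-1}+\cdots.$$
To differentiate a Wronskian one differentiates its last column. Hence
$$W_x'-sW_x=\det\big[f,\dots,f^{(N-2)},\,f^{(N)}-sf^{(N-1)}\big]=\det\big[f,\dots,f^{(N-2)},\,q(\partial)f\big].$$
The second equality holds because the other terms of $q(\partial)f$ are multiples of earlier columns. Since $q(x_k)=0$,
$$q(\partial)f_k=q(x_k)e^{x_kr}-q(-x_k)e^{-x_kr}=(-1)^{N+1}\pi_k\,e^{-x_kr}.$$
Expanding along the last column gives
$$W_x'-sW_x=\sum_{k=1}^N(-1)^{k+1}\,\pi_k\,e^{-x_kr}\,W_{x\setminus k}.$$
Multiplying by $e^{-sr}=e^{-x_kr}e^{-(s-x_k)r}$ gives (4). ∎

### 2.3. Proof of the theorem

Fix $r>0$, and take $u,v\in\mathcal C$ with $u_N,v_N<r$. Measure heights downward from $r$ by setting $x_i=r-u_{N+1-i}$ and $y_i=r-v_{N+1-i}$. Then $x,y\in\mathcal C\cap(0,\infty)^N$, and
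$$Q(x,y):=\mathbb P\Big(\max_t B_N^{u,v}(t)<r\Big)$$
is the probability that independent bridges from $x$ to $y$ stay positive, given that they do not meet. By the Karlin–McGregor formula,
$$Q(x,y)=\frac{\det[p(x_i,y_j)-p(x_i,-y_j)]}{\det[p(x_i,y_j)]}=\frac{\det[e^{x_iy_j}-e^{-x_iy_j}]}{\det[e^{x_iy_j}]}. \tag{5}$$
The second equality cancels the row factors $(2\pi)^{-1/2}e^{-x_i^2/2}$ and the column factors $e^{-y_j^2/2}$.

Sending $u,v\to0$ means sending $x$ and $y$ to $\mathbf r=(r,\dots,r)$.

**First let $y\to\mathbf r$.** Apply (2) to the numerator and the denominator of (5). The Wronskian of the functions $e^{x_ir}$ is $e^{sr}\Delta(x)\neq0$. Together with the Lemma, this gives
$$\lim_{y\to\mathbf r}Q(x,y)=\frac{W_x(r)}{e^{sr}\Delta(x)}=\prod_{i\le j}(x_i+x_j)\int_{r>z_1>\dots>z_N>0}\frac{\det[e^{-2x_iz_j}]}{\Delta(x)}\,dz. \tag{6}$$

**Now let $x\to\mathbf r$.** The product in front tends to $(2r)^{N(N+1)/2}$. Apply (2) to the functions $\xi\mapsto e^{-2\xi z_j}$. The integrand converges, uniformly for $z\in[0,r]^N$, to
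$$\kappa_N\det\big[(-2z_j)^{i-1}e^{-2rz_j}\big]=\kappa_N\,2^{N(N-1)/2}\prod_{i<j}(z_i-z_j)\,e^{-2r\sum_jz_j}.$$
Substitute $\lambda_j=4rz_j$. This produces a factor $(4r)^{-N(N+1)/2}$, so the powers of $r$ cancel:
$$\lim_{x\to\mathbf r}\,\lim_{y\to\mathbf r}Q(x,y)=2^{-N}\kappa_N\int_{4r^2>\lambda_1>\dots>\lambda_N>0}\ \prod_{i<j}(\lambda_i-\lambda_j)\,e^{-\sum_j\lambda_j/2}\,d\lambda. \tag{7}$$
By (1), the right side is $c_NF_N(4r^2)$, where $c_N=2^{-N}\kappa_NZ_N$ does not depend on $r$.

**Conclusion.** The maximum is a continuous functional of the path. So if $r$ is not an atom of $\mathcal M_N$, then $Q(x,y)\to\mathbb P(\mathcal M_N\le r)$ as $(x,y)\to(\mathbf r,\mathbf r)$. The iterated limit (7) must have the same value. Hence
$$\mathbb P(\mathcal M_N\le r)=c_NF_N(4r^2)$$
for all but countably many $r>0$, and by right-continuity for all $r\ge0$. Letting $r\to\infty$ gives $c_N=1$. ∎

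For example, when $N=2$ the limit of $W_x(r)/(e^{sr}\Delta(x))$ and the right side of (7) both evaluate to $1-4r^2e^{-2r^2}-e^{-4r^2}$.

## 3. Equivalent descriptions of the model

This section contains only standard material. It checks that our definition of $B$ agrees with the one in [NR], and it translates the theorem to Dyson Brownian motion.

### Doob conditioning and the Hermitian bridge

Let $G(t)$ be an $N\times N$ Hermitian Brownian motion started at $0$. Its independent real coordinates have variance $\sigma^2t$, where $\sigma=1$ on the diagonal and $\sigma=1/\sqrt2$ for the real and imaginary parts above it. Let $H(t)=G(t)-tG(1)$ be the Hermitian bridge. Write $\operatorname{spec}$ for the vector of eigenvalues in increasing order.

Dyson's theorem [D, G] says that $\operatorname{spec}(\operatorname{diag}(u)+G(t))$ is a system of $N$ Brownian motions started at $u$ and conditioned, in the sense of Doob, never to meet. Its transition density on $\mathcal C$ is
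$$\frac{\Delta(w')}{\Delta(w)}\det[p_t(w_i,w'_j)],$$
where $p_t$ is the heat kernel. The Doob-conditioned bridges from $0$ to $0$ are accordingly the process $\operatorname{spec}H$; see [FW, §2]. We check that $B^{u,v}\to\operatorname{spec}H$ in law as $u,v\to0$.

Take $u\in\mathcal C$, and condition the eigenvalue process on its value $v$ at time $1$. The factors $\Delta$ cancel in the finite-dimensional densities. By the Karlin–McGregor formula, the conditional law is therefore that of $B^{u,v}$, for almost every $v\in\mathcal C$. On the other hand,
$$\operatorname{diag}(u)+G(t)=H(t)+(1-t)\operatorname{diag}(u)+tV,\qquad V=\operatorname{diag}(u)+G(1).$$
The matrix $V$ is independent of $H$, so conditioning on $\operatorname{spec}V=v$ leaves the law of $H$ unchanged. By Weyl's inequality, a Hermitian perturbation moves each eigenvalue by at most its operator norm. Hence, for every bounded $\Phi$ that is $1$-Lipschitz in the supremum norm,
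$$\big|\mathbb E\,\Phi(B^{u,v})-\mathbb E\,\Phi(\operatorname{spec}H)\big|\le\max(\|u\|_\infty,\|v\|_\infty) \tag{8}$$
for almost every $v\in\mathcal C$.

The left side of (8) is continuous in $v\in\mathcal C$. To see this, realize the unconditioned bridges as $\beta(t)+(1-t)u+tv$, with $\beta$ a bridge from $0$ to $0$ in $\mathbb R^N$. The minimum of each gap between neighbouring paths has a continuous law, so the indicator of not meeting is almost surely continuous at any given $v$. Bounded convergence then gives the continuity. Thus (8) holds for all $u,v\in\mathcal C$. The limit $B$ therefore exists and has the law of $\operatorname{spec}H$.

### The hyperbolic cosine barrier

Let $A(\tau)$, $\tau\in\mathbb R$, be the Hermitian matrix whose real coordinates are independent stationary solutions of $dY=-Y\,d\tau+\sigma\,db$. Here $b$ is a standard Brownian motion and $\sigma$ is as above. The eigenvalues of $A$ form the stationary Dyson Brownian motion of [NR].

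**Corollary** ([NR, Theorem 1.3]). *For $r\ge0$,*
$$\mathbb P\big(\lambda_{\max}(A(\tau))\le r\cosh\tau\ \text{ for all }\tau\in\mathbb R\big)=F_N(2r^2).$$

*Proof.* Put $t(\tau)=e^\tau/(2\cosh\tau)$, which increases from $0$ to $1$. A coordinate of $H$ has covariance $\sigma^2t(1-t')$ for $t\le t'$. So the corresponding coordinate of $\sqrt2\cosh(\tau)\,H(t(\tau))$ has covariance $\tfrac12\sigma^2e^{-|\tau-\tau'|}$, which is the covariance of $Y$. The two centred Gaussian matrix processes therefore have the same law. The probability in question is thus $\mathbb P(\sqrt2\,\mathcal M_N\le r)$, which equals $F_N(2r^2)$ by the theorem. ∎
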